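# Resource Allocation for Downlink Cellular OFDMA Systems: Limit Laws in Arbitrary Networks and the Cost of Fixed Partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ksairi, Bianchi, Ciblat and Hachem proved that the minimum transmit power of a linear two-cell OFDMA network converges as the number $K$ of users grows. They also showed that a simplified algorithm with fixed pivot-distances reaches the same limit. These results were later extended to three planar sectors, still without a rate. We prove convergence for any finite network, geometry and reuse pattern, and we close the system of equations describing the limit. For independent users we find the limit law of the optimal power at scale $K^{-1/2}$, with no uniqueness or nondegeneracy assumption. It is the minimum of a Gaussian process. We then show that the excess power of the simplified algorithm is of order at most $1/K$ for almost all system parameters, and that this order is exact in the two-cell model. The words "almost all" cannot be removed. Two identical cells can have different optimal pivot-distances, and the excess is then of order $K^{-1/2}$. Imposing equal pivot-distances costs at most 3 dB, and this bound is sharp.

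**Keywords:** OFDMA, Multicell Resource Allocation, Asymptotic Analysis, Limit Theorems.

## I. Introduction

In [1], [2], Ksairi, Bianchi, Ciblat and Hachem studied two linear OFDMA cells which reuse one band and each own a protected band. The goal is to meet all rate requirements with the least total power. The problem is not convex, but it has a "binary" solution: in each cell, a pivot-distance separates the users of the two bands. The main theorem of [2] states that the optimal power $Q_T^{(K)}$ converges to a constant $Q_T$. The limit is described by eight equations in ten unknowns, completed by an exhaustive search. Freezing the pivot-distances at their limits gives a simplified algorithm with the same asymptotic power.

Full reuse had been analyzed in [4]. In [3], Ksairi, Bianchi and Ciblat extended the results of [2] to three sectors of a planar network. To our knowledge, this is the most general result available. It leaves open the case of larger networks and other reuse patterns. Moreover, neither [2] nor [3] gives the speed of convergence or the order of the loss of the simplified algorithm, and neither establishes that the limiting partition is unique.

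This paper addresses these questions. Its main tool is a second-order comparison between the optimal powers of two traffic distributions (Lemma 3), which does not rely on the binary property.

Several ingredients are borrowed. The fixed-point argument follows Yates [5]. Interference prices appear in [6] and, for fractional reuse, in [7]. Minima of Gaussian processes arise in Shapiro's analysis of stochastic programs [8]. There the feasible set of the basic problem is fixed, whereas here the users enter nonconvex constraints. The penalty in Lemma 3 is in the spirit of augmented Lagrangians [9]. Deriving generic quadratic growth from Alexandrov's theorem is a known idea, see for instance [10]. Finally, our asymmetric solutions are akin to binary power control [11].

Section II sets out the model and Section III the simplified algorithm. Section IV contains the results for arbitrary networks. Section V gives the sharp results for two cells, and Section VI concerns the reuse factor. The main proofs are in the appendices.

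## II. System Model and Previous Results

### A. System Model

There are finitely many cells. A *link* is a pair formed by a base station and a band that it may use. The links are numbered $i=1,\dots,n$, and each cell has at least one. Link $i$ has normalized width $\alpha_i>0$ and average power $Q_i$.

A user of cell $c$ has a state $x$ (position, shadowing, etc.) in a compact metric space $\mathcal X^c$. Let $\mathcal X$ be the disjoint union of these spaces, and let $\mathcal I(x)$ be the set of links of the cell of $x$. On link $i\in\mathcal I(x)$, the ratio of noise plus interference to channel gain is
$$h_i(x,Q)=a_i(x)+\sum_j m_{ij}(x)Q_j ,\tag{1}$$
where $a_i>0$ and $m_{ij}\ge0$ are continuous. Put $\phi(p)=\mathbb E\log(1+pZ)$, where the fading variable $Z\ge0$ satisfies $0<\mathbb EZ^3<\infty$.

### B. Joint Resource Allocation

User $k$ has state $x_k$ and requires $r_k$ nats/s. The reference bandwidth is $W$ Hz. We allow a fixed pilot power $q_i\ge0$ and a cost per Watt $w_i>0$ on each link, and write $\omega=(w,\alpha,q)$.

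**Problem 1.** Choose shares $\gamma_{k,i}\ge0$ and powers $P_{k,i}\ge 0$, for $i\in\mathcal I(x_k)$, to minimize $w\cdot Q$ subject to
$$Q_i=q_i+\sum_k\gamma_{k,i}P_{k,i},\qquad \sum_k\gamma_{k,i}\le\alpha_i,\qquad \sum_i\gamma_{k,i}\,\phi\!\left(\frac{P_{k,i}}{h_i(x_k,Q)}\right)\ge \frac{r_k}{W}.$$

Its value is denoted by $Q_T^{(K)}$, and equals $+\infty$ if the problem is infeasible.

The **two-cell model** of [1], [2] is the following case. Each cell $c\in\{A,B\}$ has $\mathcal X^c=[\epsilon,D]$ with $0<\epsilon<D$. It has a reused link $(c,1)$ of width $\alpha$ and a protected link $(c,2)$ of width $\alpha_2^c$. The variable $Z$ is standard exponential, $w_i=1$ and $q_i=0$. With path loss $\rho(x)=\rho_0x^{-\kappa}$, $\kappa>0$,
$$h_2^c=a(x)=\frac{\sigma^2}{\rho(x)},\qquad h_1^c=\frac{\sigma^2+\rho(2D-x)Q_1^{\bar c}}{\rho(x)},$$
where $\bar c$ is the other cell. In [2], $\alpha_2^A=\alpha_2^B=(1-\alpha)/2$.

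## III. Practical Resource Allocation Algorithm

### A. Reformulation

Let $\psi=\phi^{-1}$, $\mathcal E(\eta)=\psi(\eta)/\eta$ and $\Omega(\eta)=\eta\sqrt{\mathcal E'(\eta)}$. Since $\psi$ is $C^3$ on $\mathbb R_+$ with $\psi''>0$, the function $\mathcal E$ is $C^2$ with $\mathcal E'>0$. The function $\Omega^2=\eta\psi'-\psi$ has derivative $\eta\psi''$, and it is at least $(\eta-1)\psi$ because $p\phi'(p)\le1$. As $\Omega'(0)>0$, it follows that $\Omega$ is a $C^1$ diffeomorphism of $\mathbb R_+$.

At spectral efficiency $\eta$, one unit of rate takes a share $1/\eta$ and a power $h_i\mathcal E(\eta)$. Define the *traffic measure*
$$\mu_K=\frac1W\sum_kr_k\delta_{x_k}.$$
An *assignment* of a finite measure $\mu$ is a family $\boldsymbol\nu=(\nu_i)$ of nonnegative measures with $\sum_i\nu_i=\mu$, each carried by the cell of its link. A vector $Q\ge0$ is *feasible* for $\boldsymbol\nu$ if, for some measurable functions $\eta_i>0$,
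$$\int\frac{d\nu_i}{\eta_i}\le\alpha_i,\qquad q_i+\int h_i(x,Q)\,\mathcal E(\eta_i)\,d\nu_i\le Q_i\qquad\text{for all }i.\tag{2}$$
Let $U(\boldsymbol\nu)$ be the infimum of $w\cdot Q$ over feasible vectors. Let $V(\mu)$ be the infimum of $U$ over the assignments of $\mu$.

By convexity of $\psi$, users with the same state may be given the same efficiency on a link. By Lemma 1 below, the power constraints in (2) are tight at the optimum. Hence
$$Q_T^{(K)}=V(\mu_K).\tag{3}$$

For $z=(Q,s,\lambda)\in\mathbb R_+^{3n}$, define the following functions of $x$:
$$\eta_i=\Omega^{-1}\!\left(\frac{s_i}{\sqrt{h_i}}\right),\quad e_i=\mathcal E(\eta_i),\quad g_i=\sqrt{h_i\,\mathcal E'(\eta_i)},\quad \pi_i=\lambda_i(h_ie_i+s_ig_i).\tag{4}$$
Note that $\eta_ig_i=s_i$. The quantity $\pi_i(x;z)$ is the *price* of one unit of rate on link $i$. We put $\pi_z(x)=\min_{i\in\mathcal I(x)}\pi_i(x;z)$. Consider the system
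$$\alpha_is_i=\int g_i\,d\nu_i,\tag{5a}$$
$$Q_i=q_i+\int h_ie_i\,d\nu_i,\tag{5b}$$
$$\lambda_j=w_j+\sum_i\lambda_i\int m_{ij}e_i\,d\nu_i.\tag{5c}$$

### B. Detailed Description

A *rule* is a measurable family $\theta_i(x)\ge0$ with $\sum_{i\in\mathcal I(x)}\theta_i(x)=1$, fixed in advance. In the two-cell model, a *pivot rule* sends the users with $x\le d^c$ to the reused link and the others to the protected link. The following procedure is the algorithm of [2], written for a general rule.

1. Set $\nu_i=\theta_i\mu_K$ and $Q=0$.
2. On each link, solve (5a) for $s_i$. Let $T_i(Q)$ be the right-hand side of (5b).
3. Replace $Q$ by $T(Q)$ and return to step 2.

**Lemma 1.** *If $U(\boldsymbol\nu)<\infty$, there is a least feasible vector $Q$, and the iteration converges to it. There are unique $s$ and $\lambda$ such that $z(\boldsymbol\nu)=(Q,s,\lambda)$ solves (5). Conversely, the vector $Q$ of any solution of (5a)–(5b) is feasible.*

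The simplified algorithm therefore has cost $U(\theta\mu_K)$. Its *excess* is
$$\mathcal R_K=U(\theta\mu_K)-Q_T^{(K)}\ge0 .$$

## IV. Asymptotic Analysis in Arbitrary Networks

### A. Notations and Basic Assumptions

**Assumption 1.** The measures $\mu_K$ converge weakly to a finite measure $\mu$.

**Assumption 2.** The couples $(r_k,x_k)$ of cell $c$ are the first $K^c$ terms of an i.i.d. sequence with $\mathbb Er^2<\infty$. The cells are independent, and $K^c/W=t^c+O(1/K)$ with $t^c>0$.

Assumption 2 implies Assumption 1 almost surely, with $\int f\,d\mu=\sum_ct^c\,\mathbb E^c[rf(x)]$. Let $t=\sum_ct^c$, and let $\mathbb G$ be the centered Gaussian process, linear in $f$, with
$$\operatorname{Var}\mathbb G(f)=t\sum_ct^c\operatorname{Var}^c\big(rf(x)\big).$$
We write $\mathcal Z$ for the set of vectors $z(\boldsymbol\nu)$ as $\boldsymbol\nu$ runs over the optimal assignments of $\mu$. A rule $\theta$ is *optimal* if $\theta\mu$ is an optimal assignment.

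### B. Asymptotic Performance of the Optimal Resource Allocation

**Theorem 1.** *Let Assumption 1 hold.*

**(A)** *$Q_T^{(K)}$ converges to $Q_T=V(\mu)\in[0,\infty]$. If $Q_T<\infty$ and the functions $a_i,m_{ij}$ are Lipschitz, then $|Q_T^{(K)}-Q_T|\le C\,d_{BL}(\mu_K,\mu)$ for large $K$, where $d_{BL}$ is the bounded-Lipschitz distance.*

**(B)** *If $Q_T<\infty$, optimal assignments exist. Each of them satisfies, with $z=z(\boldsymbol\nu)$,*
$$\pi_i(x;z)=\pi_z(x)\quad\text{for }\nu_i\text{-almost every }x\text{ and every }i.\tag{6}$$
*Thus $Q_T$ is the least value of $w\cdot Q$ among the solutions $(\boldsymbol\nu,z)$ of (5)–(6) with $\sum_i\nu_i=\mu$.*

**(C)** *If $Q_T<\infty$, then $\mathcal Z$ is compact. If $z_K$ is the parameter of any optimal assignment of $\mu_K$, then $\operatorname{dist}(z_K,\mathcal Z)\to0$.*

**Comments**

1. Protected bands, bounded rates, absolutely continuous positions and independence between rates and positions are all unnecessary. As in [2], the gains are assumed bounded above and below.
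2. In the notation of [2], $\lambda=1+\xi$ and $\beta=\lambda s^2$. Equations (5a), (5b) and (6) give the eight equations of [2]. Equation (5c) supplies the two missing ones:
$$\xi^c=(1+\xi^{\bar c})\int\frac{\rho(2D-x)}{\rho(x)}\,e_1^{\bar c}(x)\,d\nu_1^{\bar c}(x),\qquad c=A,B.$$

**Theorem 2.** *Let Assumption 2 hold and $Q_T<\infty$. Then*
$$\sqrt K\,\big(Q_T^{(K)}-Q_T\big)\ \Longrightarrow\ \min_{z\in\mathcal Z}\mathbb G(\pi_z).\tag{7}$$
*If the rates are bounded and each cell has a link receiving no interference, all moments converge as well.*

The limit is nonzero as soon as some $\mathbb G(\pi_z)$ has positive variance. The rate $K^{-1/2}$ is then exact. In particular, (7) gives the leading term of the mean square error that was estimated by simulation in [2].

### C. Asymptotic Performance of the Simplified Algorithm

Optimal rules exist when $Q_T<\infty$: take $\theta_i=d\nu_i/d\mu$ for an optimal assignment.

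**Theorem 3.** *Let Assumption 2 hold and $Q_T<\infty$. Let $\theta$ be an optimal rule and $z^*=z(\theta\mu)$.*

**(A)** *The simplified algorithm is feasible with probability tending to one, and*
$$\sqrt K\,\mathcal R_K\ \Longrightarrow\ \mathbb G(\pi_{z^*})-\min_{z\in\mathcal Z}\mathbb G(\pi_z).\tag{8}$$

**(B)** *Fix the network and the laws of the users. For Lebesgue-almost every $\omega\in(0,\infty)^{3n}$ at which $Q_T<\infty$, the set $\mathcal Z$ is a single point, the limit (7) is Gaussian, and $\mathcal R_K=O_P(1/K)$.*

## V. On the Uniqueness of the Pivot-Distances

**Assumption 3.** The network is the two-cell model and Assumption 2 holds. The rates are bounded, have positive mean and are independent of the positions. The positions have densities bounded above and away from zero on $[\epsilon,D]$.

**Theorem 4.** *Let Assumption 3 hold.*

**(A)** *An optimal pivot rule exists. For every such rule,*
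$$\lim_{\tau\downarrow0}\ \limsup_{K\to\infty}\ \mathbb P(K\mathcal R_K\le\tau)=0 .$$

**(B)** *Fix $\alpha>0$. For almost every pair of protected widths $(\alpha_2^A,\alpha_2^B)$, the optimal pivot rule is unique, the limit (7) is a nondegenerate Gaussian, and $\mathcal R_K=O_P(1/K)$.*

The excess is thus generically of exact order $1/K$. We now show that uniqueness can fail, and that it does so in the symmetric setting.

Take two identical cells with $\alpha_2^A=\alpha_2^B=(1-\alpha)/2$. Fix the law of the positions, and let $\bar r$ be the total traffic of each cell. Let $Q_{\rm sym}$ be the least asymptotic power among pivot rules with $d^A=d^B$. Define
$$m_0=\Big(\frac{\epsilon}{2D-\epsilon}\Big)^{\kappa},\qquad \Lambda=2\exp\Big(-\frac{2\alpha}{1-\alpha}\,\phi\Big(\frac1{\alpha m_0}\Big)\Big).$$

**Theorem 5.** *Let Assumption 3 hold in this symmetric setting. Then $Q_{\rm sym}\le2Q_T$ for every $\bar r$, and*
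$$\liminf_{\bar r\to\infty}\ Q_{\rm sym}/Q_T\ge\Lambda .$$
*If $\Lambda>1$, the following holds for all large $\bar r$.*

1. *Every optimal pivot rule has $d^A\ne d^B$. In particular, there are at least two such rules.*
2. *The limit (7) has negative mean.*
3. *For every optimal rule, the limit (8) is positive with probability at least $1/2$. No fixed rule has excess $o_P(K^{-1/2})$.*

**Comments**

1. Since $\phi(p)\le\log(1+p)$, we have $\Lambda\to2$ as $\alpha\to0$. The factor 2 is therefore sharp. As an example, $D=500$ m, $\epsilon=35$ m, $\kappa=2$ and $\alpha=0.03$ give $\Lambda>1.06$.
2. The simulation section of [2] takes $d^A=d^B$ for granted when the cells are identical. Theorem 5 shows that this is false in general. It concerns small $\alpha$ and high load, and makes no claim about the curves plotted in [2].

## VI. Selection of the Best Reuse Factor

Consider the two-cell model with $\alpha_2^c=(1-\alpha)/2$, and put $\beta_i^c=\lambda_i^c(s_i^c)^2$.

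**Proposition 1.** *If $\alpha\in(0,1)$ is a local minimizer of $Q_T(\alpha)$, then every optimal assignment satisfies $\beta_1^A+\beta_1^B=\frac12(\beta_2^A+\beta_2^B)$.*

*Proof.* Apply Lemma 2(a) of Appendix A without changing the assignment. For small $u$ of either sign,
$$0\le Q_T(\alpha+u)-Q_T(\alpha)\le u\Big(\tfrac12(\beta_2^A+\beta_2^B)-\beta_1^A-\beta_1^B\Big)+Cu^2.$$
The coefficient of $u$ must vanish. ∎

## VII. Conclusions

The optimal power converges in every finite network, and its fluctuations always obey (7). A fixed partition loses at most order $K^{-1/2}$, and generically at most order $1/K$. Both orders are attained in the two-cell model.

We have not determined whether Theorem 4(B) holds for almost every pair of loads when the protected widths are equal. Nor do we know whether asymmetric optima can occur at the best reuse factor. Finally, system (5)–(6) may have several solutions, so computing $Q_T$ remains a global optimization problem.

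## Appendix A: Proof of Lemma 1 and a Perturbation Bound

We say that the data are *bounded* when $\omega$ ranges over a fixed compact set of admissible values, and the total traffic and the cost $U$ are at most a fixed constant. In Appendices A and B, all constants depend only on these bounds and on the network. The letters $C$ and $c_1$ denote positive constants that may change from line to line.

**Proof of Lemma 1.** Fix $Q$. If $\nu_i=0$, then (5a) gives $s_i=0$. Otherwise (5a) reads $\int d\nu_i/\eta_i=\alpha_i$, which has a unique solution $s_i>0$ by monotonicity. The function $\eta\mapsto h_i\mathcal E(\eta)+s_i^2/\eta$ has derivative $(h_i\Omega(\eta)^2-s_i^2)/\eta^2$. Therefore
$$h_ie_i+s_ig_i=\inf_{\eta>0}\{h_i\mathcal E(\eta)+s_i^2/\eta\}.\tag{9}$$
Integrating (9) shows that $T_i(Q)$ is the least power compatible with the bandwidth constraint. So $Q$ is feasible exactly when $T(Q)\le Q$, which proves the converse statement.

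This variational description also shows that $T$ is nondecreasing. It is continuous because $h_i(x,Q')/h_i(x,Q)\to1$ uniformly as $Q'\to Q$. The iterates $T^k(0)$ increase and lie below every feasible vector. They thus converge to a fixed point, which is the least feasible vector.

Put $H_{ij}=\int m_{ij}e_i\,d\nu_i$, $b_i=\int a_ie_i\,d\nu_i$ and $C_0=\max m_{ij}/a_i$. Then $Q=q+b+HQ$ and $H_{ij}\le C_0b_i$. Hence $(HQ)_i\le C_0|Q|_1b_i$, and so
$$HQ\le\varrho Q,\qquad \varrho=\frac{C_0|Q|_1}{1+C_0|Q|_1}<1.$$
Each column of $H$ is at most $C_0Q$, so each column of $H^{k+1}$ is at most $C_0\varrho^kQ$. Thus $(I-H)^{-1}=\sum_kH^k$ exists and is nonnegative. Equation (5c) has the unique solution $\lambda^\top=w^\top(I-H)^{-1}\ge w^\top$. ∎

For bounded data, this proof bounds $Q$, $(I-H)^{-1}$ and $\lambda$. It also bounds $s$: if $\nu_i\ne0$, some $x$ has $\eta_i(x)\le\nu_i(\mathcal X)/\alpha_i$, and $s_i=\sqrt{h_i}\,\Omega(\eta_i)$. So $z(\boldsymbol\nu)$ lies in a fixed compact box $\mathcal K$. On $\mathcal K$, the functions (4) are jointly continuous, and Lipschitz in $z$ uniformly in $x$. The functions $g_i$ and $h_ie_i$ are bounded away from zero.

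Define
$$F_i(x;z)=\big(g_i,\ a_ie_i,\ (m_{ij}e_i)_j\big),\qquad M_z(\boldsymbol\nu)=\Big(\int F_i\,d\nu_i\Big)_i,\qquad \Gamma(z)=\big(Q,\,(-\lambda_is_i^2)_i,\,\lambda\big).$$

**Lemma 2.** *Let $(\boldsymbol\nu,\omega)$ be bounded data and $z=z(\boldsymbol\nu)$.*

*(a) There is $\delta_0>0$ with the following property. If $\delta=|M_z(\boldsymbol\nu')-M_z(\boldsymbol\nu)|+|\omega'-\omega|\le\delta_0$, then $(\boldsymbol\nu',\omega')$ has a feasible vector within $C\delta$ of $Q$, and*
$$U_{\omega'}(\boldsymbol\nu')\le U_\omega(\boldsymbol\nu)+\sum_i\int\pi_i(x;z)\,d(\nu_i'-\nu_i)+\Gamma(z)\cdot(\omega'-\omega)+C\delta^2 .$$

*(b) If $(\boldsymbol\nu',\omega)$ are also bounded data, then $|z(\boldsymbol\nu')-z|\le C\bar\delta$, where $\bar\delta=\max_{\tilde z\in\mathcal K}|M_{\tilde z}(\boldsymbol\nu')-M_{\tilde z}(\boldsymbol\nu)|$.*

*Proof.* (a) All the functions (4) are taken at $z$. Set
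$$s_i'=\frac1{\alpha_i'}\int g_i\,d\nu_i',\qquad \eta_i'=\frac{s_i'}{g_i}.$$
The bandwidth constraints hold. Moreover $s'-s=O(\delta)$, and $\nu_i'$ has bounded mass. Taylor's formula gives
$$\mathcal E(\eta_i')=e_i+(s_i'-s_i)\,\mathcal E'(\eta_i)/g_i+O(\delta^2).\tag{10}$$

Define $H'$ and $b'$ as before, from $\mathcal E(\eta_i')$ and $\nu_i'$. They differ from $H$ and $b$ by $O(\delta)$. For small $\delta$ we have $\lambda^\top H'\le\lambda^\top-w^\top+O(\delta)<\lambda^\top$, so $H'$ has spectral radius less than one. Thus $Q'=(I-H')^{-1}(q'+b')$ is nonnegative and feasible, and $Q'-Q=O(\delta)$. Subtracting the two linear systems,
$$(I-H)(Q'-Q)=(q'-q)+(b'+H'Q)-(b+HQ)+O(\delta^2).\tag{11}$$

By (10) and the identity $h_i\mathcal E'(\eta_i)=g_i^2$,
$$(b'+H'Q)_i=\int h_ie_i\,d\nu_i'+(s_i'-s_i)\alpha_i's_i'+O(\delta^2).$$
By (5a),
$$(s_i'-s_i)\alpha_i's_i'=s_i\int g_i\,d(\nu_i'-\nu_i)-s_i^2(\alpha_i'-\alpha_i)+O(\delta^2).$$
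Multiply (11) by $\lambda^\top$ and use $\lambda^\top(I-H)=w^\top$. Adding $(w'-w)\cdot Q'=(w'-w)\cdot Q+O(\delta^2)$ gives the claim.

(b) We may assume $\bar\delta\le\delta_0$. Write $z(\boldsymbol\nu')=(Q',s',\lambda')$. Since $Q$ and $Q'$ are least feasible vectors, (a) applied in both directions gives $|Q'-Q|\le C\bar\delta$.

Let $\tilde\eta_i,\tilde g_i$ be the functions (4) at $(Q,s')$. Then $\int\tilde g_i\,d\nu_i-\alpha_is_i'=O(\bar\delta)$. If $\nu_i=0$, this says that $s_i'-s_i=O(\bar\delta)$. Otherwise the left-hand side equals
$$\int\tilde g_i\,(\eta_i-\tilde\eta_i)\,\frac{d\nu_i}{\eta_i}.$$
Here $\eta_i-\tilde\eta_i$ has constant sign and modulus at least $c_1|s_i-s_i'|$, and $d\nu_i/\eta_i$ has mass $\alpha_i$. So again $s_i'-s_i=O(\bar\delta)$. The two matrices $H$ then differ by $O(\bar\delta)$, and so do $\lambda$ and $\lambda'$. ∎

The family $\{F_i(\cdot;z):z\in\mathcal K\}$ is compact for the uniform norm. Weak convergence $\boldsymbol\nu_K\to\boldsymbol\nu$ therefore implies $\bar\delta\to0$. Lemma 2(a) gives $\limsup U(\boldsymbol\nu_K)\le U(\boldsymbol\nu)$. Applied in reverse along any subsequence on which $U$ is bounded, it gives $U(\boldsymbol\nu)\le\liminf U(\boldsymbol\nu_K)$. Hence **$U$ is weakly continuous with values in $[0,\infty]$, and by (b), $z(\cdot)$ is continuous where $U$ is finite.**

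## Appendix B: Proof of Theorem 1

**Part (B).** The assignments of $\mu$ form a weakly compact convex set, so $U$ attains its minimum at some $\boldsymbol\nu$. Let $\boldsymbol\nu''$ send each $x$ to a link of least price at $z=z(\boldsymbol\nu)$. Lemma 2(a), applied to $(1-\tau)\boldsymbol\nu+\tau\boldsymbol\nu''$, gives
$$0\le-\tau\sum_i\int(\pi_i-\pi_z)\,d\nu_i+C\tau^2 .$$
Letting $\tau\downarrow0$ proves (6). Every solution of (5) is feasible by Lemma 1, which proves the last assertion.

For the other parts, we must compare different traffic measures. An optimal assignment may be very irregular where prices tie, so we transfer it by duality. For $z\in\mathcal K$ and $y=(y_i)$ with $|y|\le1$, put
$$\pi_{z,y}(x)=\min_{i\in\mathcal I(x)}\{\pi_i(x;z)+y_i\cdot F_i(x;z)\},\qquad \|\mu'-\mu\|=\max_{z,y}\Big|\int\pi_{z,y}\,d(\mu'-\mu)\Big|.$$

**Lemma 3.** *There are $c_0,\delta_1>0$ with the following property. Let $\boldsymbol\nu$ be an optimal assignment of $\mu$ with bounded data, and let $z=z(\boldsymbol\nu)$. If $\|\mu'-\mu\|+|\omega'-\omega|\le\delta_1$, then*
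$$V_{\omega'}(\mu')\le V_\omega(\mu)+\Gamma(z)\cdot(\omega'-\omega)+C|\omega'-\omega|^2+\max_{|y|\le1}\Big\{\int\pi_{z,y}\,d(\mu'-\mu)-c_0|y|^2\Big\}.$$

*Proof.* Take $c_0=1/(8C)$, with $C$ from Lemma 2(a). Let
$$\Psi(v)=\max_{|y|\le1}\{y\cdot v-c_0|y|^2\}.$$
This function increases with $|v|$, and equals $2C|v|^2$ for $|v|\le2c_0$.

For an assignment $\boldsymbol\nu'$ of $\mu'$, write
$$\ell=\sum_i\int\pi_i\,d(\nu_i'-\nu_i),\qquad v=M_z(\boldsymbol\nu')-M_z(\boldsymbol\nu).$$
Choose $\boldsymbol\nu'$ minimizing $\ell+\Psi(v)$. The expression $\ell+y\cdot v-c_0|y|^2$ is continuous, affine in $\boldsymbol\nu'$ and concave in $y$, on compact convex sets. The minimax theorem lets us exchange the minimum and the maximum.

For fixed $y$, the minimum of $\sum_i\int(\pi_i+y_i\cdot F_i)\,d\nu_i'$ is $\int\pi_{z,y}\,d\mu'$. The same sum taken against $\boldsymbol\nu$ is at least $\int\pi_{z,y}\,d\mu$. Therefore
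$$\ell+\Psi(v)\le\max_{|y|\le1}\Big\{\int\pi_{z,y}\,d(\mu'-\mu)-c_0|y|^2\Big\}\le\|\mu'-\mu\| .$$

By (6), $\ell\ge\int\pi_z\,d(\mu'-\mu)\ge-\|\mu'-\mu\|$. Hence $\Psi(v)\le2\delta_1$. For small $\delta_1$, this forces $|v|\le2c_0$ and $\delta\le\delta_0$. Lemma 2(a) now applies, and its remainder satisfies $C\delta^2\le\Psi(v)+2C|\omega'-\omega|^2$. ∎

**Part (A).** The functions $\pi_{z,y}$ form a compact family of continuous functions, so $\|\mu_K-\mu\|\to0$. Lemma 3 gives $\limsup V(\mu_K)\le V(\mu)$. Applied in reverse along subsequences on which $V(\mu_K)$ is bounded, it gives $V(\mu)\le\liminf V(\mu_K)$. If $Q_T<\infty$, the two directions give
$$|Q_T^{(K)}-Q_T|\le\|\mu_K-\mu\|\tag{12}$$
for large $K$. If $a_i$ and $m_{ij}$ are Lipschitz, the functions $\pi_{z,y}$ are uniformly Lipschitz. This gives the bound in terms of $d_{BL}$.

**Part (C).** The set $\mathcal Z$ is a continuous image of a compact set. Any weak limit point of optimal assignments of $\mu_K$ is an assignment of $\mu$ with cost $\lim V(\mu_K)=V(\mu)$. It is thus optimal, and continuity of $z(\cdot)$ concludes the proof. ∎

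## Appendix C: Proof of Theorems 2 and 3

Put $\mathbb D_K(f)=\int f\,d(\mu_K-\mu)$. Let $(f_\zeta)$ be bounded measurable functions indexed by a compact subset of a Euclidean space, with $\|f_\zeta-f_{\zeta'}\|_\infty\le C|\zeta-\zeta'|$. We use two standard facts [12, Example 19.7, Theorem 19.5 and Corollary 19.35], applied in each cell to the functions $rf_\zeta(x)$.

- **(E1)** The process $\sqrt K\,\mathbb D_K(f_\zeta)$ converges in law, for the uniform norm, to the continuous process $\mathbb G(f_\zeta)$. In particular, it is asymptotically equicontinuous.
- **(E2)** For fixed $\zeta_0$, we have $\mathbb E\sup_{|\zeta-\zeta_0|\le\tau}|\mathbb D_K(f_\zeta-f_{\zeta_0})|\le C\tau/\sqrt K$.

The error $K^c/W-t^c=O(1/K)$ affects neither statement. Both apply to $\pi_{z,y}$, to $\theta_iF_i(\cdot;z)$ and to $\sum_i\theta_i\pi_i(\cdot;z)$. Below, $z_K$ is the parameter of an optimal assignment of $\mu_K$. Constants may now depend on the laws of the users.

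**Proof of Theorem 2.** A maximizer $y$ of $\pm\mathbb D_K(\pi_{z,y})-c_0|y|^2$ satisfies
$$c_0|y|^2\le2\|\mu_K-\mu\|=O_P(K^{-1/2}).$$
By (E1), the maximum is therefore $\pm\mathbb D_K(\pi_z)+o_P(K^{-1/2})$, uniformly in $z$. Lemma 3, applied in both directions, yields
$$\mathbb D_K(\pi_{z_K})-o_P(K^{-1/2})\ \le\ Q_T^{(K)}-Q_T\ \le\ \min_{z\in\mathcal Z}\mathbb D_K(\pi_z)+o_P(K^{-1/2}).$$
Theorem 1(C) and equicontinuity then give
$$Q_T^{(K)}-Q_T=\min_{z\in\mathcal Z}\mathbb D_K(\pi_z)+o_P(K^{-1/2}),\tag{13}$$
and (7) follows from (E1).

Under the additional hypotheses, serving all users on interference-free links bounds $Q_T^{(K)}$ by a constant. Then (12) holds surely, up to a constant factor. The variable $\|\mu_K-\mu\|$ has mean $O(K^{-1/2})$ by (E2), and changes by $O(1/K)$ when one user is resampled. By McDiarmid's inequality, $\sqrt K(Q_T^{(K)}-Q_T)$ has uniformly sub-Gaussian tails. Hence all moments converge. ∎

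**Proof of Theorem 3(A).** For the pair $\theta\mu_K,\theta\mu$, (E1) gives $\bar\delta=O_P(K^{-1/2})$. By (6), $\sum_i\theta_i\pi_i(\cdot;z^*)=\pi_{z^*}$ outside a fixed $\mu$-null set, which almost surely carries no traffic. Lemma 2(a) thus gives feasibility with probability tending to one, and
$$U(\theta\mu_K)\le Q_T+\mathbb D_K(\pi_{z^*})+O_P(1/K).\tag{14}$$
By Lemma 2(b), $z_K'=z(\theta\mu_K)$ tends to $z^*$ in probability. Lemma 2(a) in reverse and (E1) give
$$U(\theta\mu_K)\ge Q_T+\mathbb D_K\Big(\sum_i\theta_i\pi_i(\cdot;z_K')\Big)-O_P(1/K)=Q_T+\mathbb D_K(\pi_{z^*})+o_P(K^{-1/2}).\tag{15}$$
Subtracting (13) proves (8). ∎

For a set $J$ of coordinates of $\omega$, let $\Gamma_J$ denote the corresponding part of $\Gamma$.

**Lemma 4.** *Fix the coordinates of $\omega$ outside $J$. For almost every positive $\omega_J$ at which $Q_T<\infty$, the following holds.*

*(a) $\Gamma_J$ takes a single value $p$ on $\mathcal Z$.*

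*(b) If $z_K$ can be chosen so that $|z_K-z^*|\le C|\Gamma_J(z_K)-p|+O_P(K^{-1/2})$, then $\mathcal R_K=O_P(1/K)$.*

*Proof.* Lemma 2(a) with $\boldsymbol\nu'=\boldsymbol\nu$ gives, for $z\in\mathcal Z$ and small $u\in\mathbb R^J$,
$$V_{\omega+u}(\mu)\le V_\omega(\mu)+\Gamma_J(z)\cdot u+C|u|^2,\tag{16}$$
with locally uniform constants. So $V$ is finite on an open set, where $V-C|\omega_J|^2$ is locally concave.

By Alexandrov's theorem, a concave function has a second-order expansion at almost every point [13, Section 6.4]. At such a point there is $p$ with
$$V_{\omega+u}(\mu)\ge V_\omega(\mu)+p\cdot u-C|u|^2\tag{17}$$
for small $u$. Comparing (16) and (17) proves (a).

For (b), apply Lemma 3 from $(\mu_K,\omega)$ to $(\mu,\omega+u)$. Take $u=-\tau(\Gamma_J(z_K)-p)$ with a small fixed $\tau>0$. Together with (17), this gives, with probability tending to one,
$$Q_T-Q_T^{(K)}\le-\frac\tau2|\Gamma_J(z_K)-p|^2+\max_{|y|\le1}\{-\mathbb D_K(\pi_{z_K,y})-c_0|y|^2\}.$$
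Add (14) and use the hypothesis. With $\zeta=(z,y)$ and $\zeta^*=(z^*,0)$, we get
$$\mathcal R_K\le S_K+O_P(1/K),\qquad S_K=\sup_\zeta\{\mathbb D_K(\pi_{\zeta^*}-\pi_\zeta)-c_1|\zeta-\zeta^*|^2\}.$$

Split the supremum into the ball $\sqrt K|\zeta-\zeta^*|\le1$ and the shells $2^{j-1}<\sqrt K|\zeta-\zeta^*|\le2^j$. By (E2) and Markov's inequality,
$$\mathbb P(KS_K>L)\le\frac CL+\sum_{j\ge1}\frac{C\,2^j}{L+c_14^{j-1}} .$$
The right-hand side does not depend on $K$ and tends to zero as $L\to\infty$. ∎

**Proof of Theorem 3(B).** Let $J$ contain all the coordinates. The vector $\Gamma(z)$ determines $Q$, $\lambda$ and $s$, so $\mathcal Z=\{z^*\}$ and the limit (7) is Gaussian.

It remains to check that $|z-z^*|\le C|\Gamma(z)-\Gamma(z^*)|$ when $z\in\mathcal K$ solves (5) for some traffic. This is clear for $Q$, $\lambda$ and the numbers $s_i^2$.

- If $s_i^*>0$, then $|s_i-s_i^*|\le|s_i^2-s_i^{*2}|/s_i^*$.
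- If $s_i^*=0$, then $Q_i^*=q_i$. Since $g_i\le Ch_ie_i$, equations (5a)–(5b) give $\alpha_is_i\le C(Q_i-Q_i^*)$.

Lemma 4(b) now applies. ∎

## Appendix D: Proof of Theorem 4

Call an assignment *binary* if, in each cell, $\nu_2^c([x,D])=\min\{v^c,\mu^c([x,D])\}$ for all $x$, where $v^c$ is the protected traffic. The next lemma extends the existence of binary solutions, due to [1], to general measures.

**Lemma 5.** *In the two-cell model, let $\mu^A,\mu^B\ne0$. Every optimal assignment uses both protected links and at least one reused link. Some optimal assignment is binary.*

*Proof.* From (4) and (9),
$$\pi_i=\lambda_ih_i\psi'(\eta_i),\qquad \frac{\partial\pi_i}{\partial h_i}=\lambda_ie_i,\qquad \frac{\partial\pi_i}{\partial s_i}=2\lambda_ig_i .\tag{18}$$
An unused protected link has price $a(x)\psi'(0)$, which is strictly below the price of any used link. The same is true of the reused links if both are unused. So (6) proves the first claim.

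Suppose that $Q_1^{\bar c}>0$. In cell $c$ we have $h_1>h_2$, $\lambda_1\ge\lambda_2=1$ and $(\log h_1)'>(\log h_2)'>0$. By (18),
$$(\log\pi_i)'=\chi(\eta_i)(\log h_i)',\qquad \chi(\eta)=\frac{p\phi'(p)}{\phi(p)}\ \text{ at }p=\psi(\eta).$$
The function $\chi$ is positive and nonincreasing. Indeed, $u\mapsto\log(1+\exp u)$ and the density of $\log Z$ are log-concave. Convolution preserves log-concavity [14], so $u\mapsto\phi(\exp u)$ is log-concave.

At a point where $\pi_1=\pi_2$, (18) gives $\eta_1<\eta_2$, and hence $\pi_1'>\pi_2'$. So $\pi_1-\pi_2$ has at most one zero, which it crosses upward. By (6), the assignment is binary in cell $c$.

Suppose now that $Q_1^{\bar c}=0$. Both links of cell $c$ are then used, and both have $h=a$ and $\lambda=1$. By (6), $s_1=s_2$, so the two links have the same efficiency function. We may redistribute the traffic in binary form while keeping both bandwidths. The total power is unchanged, since cell $\bar c$ receives nothing in the reused band. ∎

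**Part (A).** Lemma 5 gives an optimal pivot rule $\theta$. It also shows that, for any such rule, one pivot lies in $(\epsilon,D)$, say $d=d^A$. With $z_K'=z(\theta\mu_K)$, put
$$G_K=\pi_1^A(d;z_K')-\pi_2^A(d;z_K').$$
Fix $\varepsilon>0$.

*Step 1: a price gap can be exploited.* Let $u=\tau\varepsilon/\sqrt K$, where $\tau$ is chosen below. For a suitable constant $L$, each of the intervals $[d-Lu,d)$ and $(d,d+Lu]$ contains traffic at least $u$ with probability tending to one. This follows from Chebyshev's inequality, since $Ku\to\infty$.

Using one of these intervals, move traffic $u$ from the link that is dearer at $d$ to the other link. Prices are Lipschitz in $x$, so Lemma 2(a) gives $\mathcal R_K\ge u|G_K|-Cu^2$. Take $\tau=1/(2C)$. Outside an event of vanishing probability,
$$|G_K|>\varepsilon/\sqrt K\quad\text{implies}\quad K\mathcal R_K\ge\tau\varepsilon^2/2 .$$

*Step 2: the gap is rarely small.* Condition on which users of cell $A$ are protected, and on all the data except the positions of these users. This fixes $\pi_1^A(d;z_K')$, and the remaining positions are i.i.d. on $(d,D]$.

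By (18), the event $|G_K|\le\varepsilon/\sqrt K$ confines $s_2^A$ to a conditionally fixed interval of length $C\varepsilon/\sqrt K$. Since $s_2^A$ converges in probability to a positive limit, we may intersect this interval with a fixed compact subinterval of $(0,\infty)$. Choose a point $\bar s$ in the intersection. By (5a), the sum
$$\frac1W\sum_{k\text{ protected}}r_k\,g_2(x_k;\bar s)$$
must lie within $C\varepsilon/\sqrt K$ of $\alpha_2^A\bar s$.

The terms of this sum are conditionally independent and of size $O(1/K)$. The function $g_2(\cdot;\bar s)=\bar s/\eta_2$ is strictly increasing. So the conditional variance of the sum is at least $c_1/K$, with probability tending to one. The Berry–Esseen inequality gives
$$\limsup_K\ \mathbb P\big(|G_K|\le\varepsilon/\sqrt K\big)\le C\varepsilon .$$
Combining the two steps and letting $\varepsilon\downarrow0$ proves (A).

**Part (B).** Use Lemma 4 with $J$ the two protected widths, so that $\Gamma_J=-\big((s_2^A)^2,(s_2^B)^2\big)$. Choose a binary optimal assignment of $\mu_K$. By Donsker's theorem,
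$$\Delta_K=\max_c\sup_x\big|\mu_K^c([x,D])-\mu^c([x,D])\big|=O_P(K^{-1/2}).$$

Fix a cell, and mark the quantities associated with $\theta\mu$ by a star. The function $f=g_2(\cdot;s_2^*)$ is positive, increasing and $C^1$. By (5a),
$$\Big|\int f\,d(\nu_{2,K}-\nu_2^*)\Big|\le C|s_{2,K}-s_2^*| .$$
On the other hand, for any measure $\nu$ on $[\epsilon,D]$,
$$\int f\,d\nu=f(\epsilon)\,\nu([\epsilon,D])+\int_\epsilon^Df'(x)\,\nu([x,D])\,dx .\tag{19}$$
Up to an error $\Delta_K$, the difference $\nu_{2,K}([x,D])-\nu_2^*([x,D])$ has the sign of $v_K-v^*$. Hence
$$f(\epsilon)\,|v_K-v^*|\le C|s_{2,K}-s_2^*|+C\Delta_K .\tag{20}$$
The same argument with $\mu$ in place of $\mu_K$, together with Lemma 4(a), shows that the optimal pivot rule is unique.

On each link, the tails of the two traffic measures differ by at most $|v_K-v^*|+2\Delta_K$. Apply (19) to the components of $F_i$, and use (20) and $s_2^*>0$. This gives
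$$\bar\delta\le C|\Gamma_J(z_K)-p|+C\Delta_K .$$
Lemmas 2(b) and 4(b) now yield $\mathcal R_K=O_P(1/K)$.

By (14) and (15), the limit (7) is then $\mathbb G(\pi_{z^*})$. Its variance is positive, because $\pi_{z^*}$ is strictly increasing in each cell and $r$ is independent of $x$. ∎

## Appendix E: Proof of Theorem 5

Put $\alpha_2=(1-\alpha)/2$, and write $|\nu|$ for the mass of $\nu$.

*Step 1: the upper bound.* Take an optimal pivot rule with $d^A\ge d^B$, and replace $d^A$ by $d^B$. This removes traffic from the reused band, so the power in that band does not increase. The total protected power becomes twice that of cell $B$. Hence $Q_{\rm sym}\le2Q_T$.

*Step 2: a heavily loaded protected link.* Let $P(\nu)$ be the power of a protected link carrying $\nu$. We claim that, uniformly as $|\nu|\to\infty$,
$$P(\nu)\sim C_*\alpha_2\exp\Big(\frac{|\nu|}{\alpha_2}+\frac1{|\nu|}\int\log a\,d\nu\Big),\qquad C_*=\exp(-\mathbb E\log Z).\tag{21}$$
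We have $\phi(p)=\log p+\mathbb E\log Z+o(1)$ and $p\phi'(p)\to1$ as $p\to\infty$. Thus $\psi'(\eta)\sim\psi(\eta)\sim C_*\exp\eta$, and $\Omega(\eta)^2\sim C_*\eta\exp\eta$.

By (5a), $s\to\infty$. Define $L$ by $C_*L\exp L=s^2$. The equation $a(x)\Omega(\eta(x))^2=s^2$ gives $\eta(x)=L-\log a(x)+o(1)$, uniformly in $x$. The measure $d\nu/\eta$ has mass $\alpha_2$, so it equals $(1+o(1))\,\alpha_2\,d\nu/|\nu|$. Integrating $a\psi(\eta)$ and $\eta$ against it gives
$$P(\nu)\sim C_*\alpha_2\exp L,\qquad \frac{|\nu|}{\alpha_2}=L-\frac1{|\nu|}\int\log a\,d\nu+o(1).$$
This proves (21).

Let $P_0=P(\mu^A)$, which tends to infinity with $\bar r$. By (21), removing a bounded amount $u$ of traffic leaves a protected power $P_0\exp(-u/\alpha_2)(1+o(1))$.

*Step 3: an asymmetric allocation.* Let cell $B$ use only its protected link, and let cell $A$ put a fixed traffic $u$ on the reused link. This link receives no interference, so its power is bounded as $\bar r\to\infty$. Thus
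$$Q_T\le P_0\big(1+\exp(-u/\alpha_2)+o(1)\big).$$
Since $u$ is arbitrary, $\limsup Q_T/P_0\le1$.

*Step 4: equal pivots.* Suppose that each reused link carries traffic $u>0$. We have $h_1^c>m_0Q_1^{\bar c}$. Jensen's inequality applied to (2) gives
$$Q_1^c>m_0\,Q_1^{\bar c}\,\alpha\,\psi(u/\alpha),\qquad c=A,B.$$
Multiplying the two inequalities shows that $u<\alpha\,\phi(1/(\alpha m_0))$. By Step 2, the protected links alone then cost at least $\Lambda P_0(1-o(1))$. The same bound holds if $u=0$. With Step 3, this proves $\liminf Q_{\rm sym}/Q_T\ge\Lambda$. It also proves item 1, since the mirror image of an optimal rule is optimal.

*Step 5: fluctuations.* Take an optimal pivot rule with $d^A>d^B$. Let $z$ be its parameter and $z'$ that of its mirror image. By Lemma 5, $d^A<D$. Cell $A$ has strictly less protected traffic than cell $B$, so $s_2^A<s_2^B$.

On the interval $(d^A,D]$ of cell $A$, both rules use the protected link. There,
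$$\pi_{z'}-\pi_z=\pi_2(x;s_2^B)-\pi_2(x;s_2^A).$$
By (18), this function has derivative $a'(x)(e_2^B-e_2^A)>0$. Since $r$ is independent of $x$, the variable $\mathbb G(\pi_{z'})-\mathbb G(\pi_z)$ has positive variance. The mean of the limit (7) is therefore at most
$$-\tfrac12\,\mathbb E\big|\mathbb G(\pi_{z'})-\mathbb G(\pi_z)\big|<0,$$
which is item 2.

For any $z^*\in\mathcal Z$, at least one of $\mathbb G(\pi_{z^*})-\mathbb G(\pi_z)$ and $\mathbb G(\pi_{z^*})-\mathbb G(\pi_{z'})$ is a nondegenerate centered Gaussian variable. So the limit (8) is positive with probability at least $1/2$.

Finally, let $\theta$ be a rule that is not optimal. By the law of large numbers, $\theta\mu_K\to\theta\mu$ weakly, almost surely. Continuity of $U$ gives $\mathcal R_K\to U(\theta\mu)-Q_T>0$. This completes the proof of item 3. ∎
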